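\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\sq}{\mathrm{sq}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lag}{Lag}

\begin{document}

\title{Hall Modules, Lagrangian Submodules, and Goursat's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

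\begin{abstract}
We give a short proof of the theorem of Shen and Van Peski which describes
the alternating and Hermitian Hall modules by Hall-Littlewood polynomials at
$t=q^{-2}$ and $t=-q^{-1}$. Goursat's lemma and the uniqueness of a triangular
factorization reduce the theorem to counting Lagrangian submodules, and this
count follows from an elementary recurrence. The argument uses neither Hecke
algebras nor spherical functions, and is valid in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Submodules of finite modules over a discrete valuation ring are counted by the
Hall algebra, and hence by Hall-Littlewood polynomials \cite{Mac}. When the
modules carry perfect alternating or Hermitian pairings, counting isotropic
submodules gives a module over the Hall algebra. Shen-Van Peski
\cite[Theorem 1.1]{SVP} showed that this module is also described by
Hall-Littlewood polynomials, at a different value of the parameter. Their proof
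rests on the theory of spherical functions on $p$-adic symmetric spaces. In
this paper we deduce their theorem from the classical Hall algebra isomorphism
by counting inside finite modules.

\subsection{The two Hall modules}
Let $F$ be a non-archimedean local field of any characteristic, with ring of
integers $\oo$ and uniformizer $\pi$. A \emph{paired module} is a finite
$\oo$-module $M$ with a perfect pairing
$\langle\cdot,\cdot\rangle:M\times M\to F/\oo$ of one of the following two
kinds. To each kind we attach two numbers $\tau$ and $\eps$.
\begin{enumerate}
\item (Alternating case) The residue field of $F$ has $q$ elements. The pairing
is bilinear, and $\langle x,x\rangle=0$ for all $x$. We put
\[ \tau=q^{-2},\qquad \eps=q. \]
\item (Hermitian case) The field $F$ is an unramified quadratic extension of
$F_0$, with involution $*$. We take $\pi\in\oo_0:=\oo\cap F_0$, and the residue
field of $F$ has $q^2$ elements. The pairing is linear in its second argument,
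and $\langle x,y\rangle=\langle y,x\rangle^*$. We put
\[ \tau=-q^{-1},\qquad \eps=-1. \]
\end{enumerate}
The symbol $\bullet$ stands for either $\alt$ or $\her$.

In both cases, let $E_m$ be the free $\oo/\pi^m$-module on $e,f$ with
$\langle e,e\rangle=\langle f,f\rangle=0$ and $\langle e,f\rangle=\pi^{-m}$. In
the Hermitian case, let $C_m$ be the free $\oo/\pi^m$-module on one generator
$e$ with $\langle e,e\rangle=\pi^{-m}$. For $\la$ in the set $\Y$ of
partitions, the paired module \emph{of type} $\la$ is the orthogonal sum
\[
M_\la=\bigoplus_i E_{\la_i}\quad\text{(alternating case)},\qquad
M_\la=\bigoplus_i C_{\la_i}\quad\text{(Hermitian case)}.
\]
It has $q^{2|\la|}$ elements. An $\oo$-module without a pairing has type $\la$
if it is isomorphic to $\bigoplus_i\oo/\pi^{\la_i}$.

The Hall algebra $H(\oo)$ has $\Z$-basis $(u_\la)_{\la\in\Y}$. The coefficient
of $u_\la$ in $u_\mu u_\nu$ counts, in an $\oo$-module of type $\la$, the
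submodules of type $\mu$ with quotient of type $\nu$. The \emph{Hall module}
$H^\bullet(\oo)$ has $\Z$-basis $(u^\bullet_\la)_{\la\in\Y}$ and action
\begin{equation}\label{eq:action}
u_\mu u_\nu^\bullet=\sum_{\la\in\Y}G^{\bullet,\la}_{\mu,\nu}\,u_\la^\bullet .
\end{equation}
Here $G^{\bullet,\la}_{\mu,\nu}$ counts the submodules $M'\subset M_\la$ for
which $M_\la/M'$ has type $\mu$, $M'^\perp\subset M'$, and the paired module
$M'/M'^\perp$ has type $\nu$.

Write $\La_\Q$ for the ring of symmetric functions in $x_1,x_2,\ldots$ over
$\Q$, and $\La_\Q^\sq$ for the subring of symmetric functions in
$x_1^2,x_2^2,\ldots$. Let $P_\la(x_1,x_2,\ldots;t)$ be the Hall-Littlewood
function, and $n(\la)=\sum_i(i-1)\la_i$.

\begin{theorem}[{\cite[Theorem 1.1]{SVP}}, in characteristic zero]
\label{thm:main}
Let $\phi$ and $\phi^\bullet$ be the $\Q$-linear maps on $H(\oo)\otimes\Q$ and
$H^\bullet(\oo)\otimes\Q$ given as follows.
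\begin{enumerate}
\item (Alternating case)
\begin{align*}
\phi(u_\mu)&=q^{-n(\mu)+|\mu|}P_\mu(x_1,x_1q^{-1},x_2,x_2q^{-1},\ldots;q^{-1}),\\
\phi^\alt(u_\nu^\alt)&=q^{-2n(\nu)}P_\nu(x_1,x_2,\ldots;q^{-2}).
\end{align*}
\item (Hermitian case)
\begin{align*}
\phi(u_\mu)&=q^{-2n(\mu)}P_\mu(x_1^2,x_2^2,\ldots;q^{-2}),\\
\phi^\her(u_\nu^\her)&=(-1)^{n(\nu)}q^{-n(\nu)}P_\nu(x_1,x_2,\ldots;-q^{-1}).
\end{align*}
\end{enumerate}
Then $\phi$ is a ring isomorphism onto $\La_\Q$ (resp.\ $\La_\Q^\sq$), the map
$\phi^\bullet$ is a linear isomorphism onto $\La_\Q$, and
\begin{equation}\label{eq:main}
\phi^\bullet(u_\mu u_\nu^\bullet)=\phi(u_\mu)\,\phi^\bullet(u_\nu^\bullet)
\qquad\text{for all }\mu,\nu\in\Y.
\end{equation}
Thus $(\phi,\phi^\bullet)$ is an isomorphism of modules.
\end{theorem}

The proof in \cite{SVP} identifies $G^{\bullet,\la}_{\mu,\nu}$ with a structure
constant of a Hecke module of functions on alternating or Hermitian matrices.
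It then invokes the spherical transforms of Hironaka-Sato \cite{HS} and
Hironaka \cite{Hir88,Hir99}, in the form given in \cite{SVP0}.
Corato-Zanarella \cite{CZ} gave a more elementary route to these transforms,
by a method which also handles symmetric forms. That route counts subspaces of
each isometry type in a finite symplectic or Hermitian space, determines the
type of every lattice between $\pi L$ and a given lattice $L$, and expresses the
resulting Hecke operators through straightening relations. The proof below
needs none of these computations.

\subsection{Lagrangians and subgroups}
Call a submodule $N$ of a paired module \emph{isotropic} if $N\subset N^\perp$,
and \emph{Lagrangian} if $N=N^\perp$. Let $\Lag(M)$ be the number of
Lagrangians in $M$, and abbreviate $\Lag(M_\la)$ to $\Lag(\la)$. For a prime
$p$, let $\Gamma_\la=\bigoplus_i\Z/p^{\la_i}\Z$. As recalled in
Section~\ref{sec:prelim}, there is a unique
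$Z_\la(z;t)\in\Z[z,t^{\pm1}]$ such that
\begin{equation}\label{eq:Z}
Z_\la(z;1/p)=\sum_{A\subset\Gamma_\la}z^{l(A)}\qquad\text{for every prime }p,
\end{equation}
where $A$ runs over subgroups and $l$ denotes length. The only quantity we
need to evaluate for paired modules is the following one.

\begin{proposition}\label{prop:lag}
In both cases, $\Lag(\la)=Z_\la(\eps;\tau)$ for all $\la\in\Y$.
\end{proposition}

Here is why this suffices. Let $R$ be the matrix by which $\sum_\mu u_\mu$ acts
on the Hall module. It is unitriangular, and it determines the whole action.
Goursat's lemma, applied to Lagrangians of an orthogonal sum, shows that the
matrix $(\Lag(\la\cup\mu))_{\la,\mu}$ equals $RDR^T$ with $D$ diagonal. Applied
to subgroups of a direct sum, it gives a factorization of
$(Z_{\la\cup\mu}(\eps;\tau))_{\la,\mu}$ of the same shape, whose triangular
factor is the matrix predicted by Theorem~\ref{thm:main}. Such factorizations
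are unique, so the theorem follows.

\begin{rmk}
The contribution of this paper is the reduction just described, and its
ingredients have earlier sources. The subgroup recurrence in
Lemma~\ref{lem:stehling} is due to Stehling \cite{Ste}.
Proposition~\ref{prop:lag} is itself a consequence of \cite[Theorem 1.1]{SVP},
though we prove it directly. The number of Lagrangians in an alternating module
was computed by Shen-Voll \cite[Section 4]{SV}. In the Hermitian case it is a
number of self-dual lattices, familiar from the theory of local densities; see
\cite{LZ}. The Lagrangian form of Goursat's lemma is the usual gluing argument
for discriminant forms, cf.\ \cite{Nik}. Recovering a triangular matrix from a
Gram matrix is the principle behind the Lusztig-Shoji algorithm for Green
functions \cite[\S24]{Lus}.
\end{rmk}

\subsection{Plan of paper}
Section~\ref{sec:prelim} lists the facts quoted from \cite{Mac} and the basic
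properties of paired modules. Section~\ref{sec:lag} proves
Proposition~\ref{prop:lag}, and Section~\ref{sec:action} deduces
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We write $\la\cup\mu$ for the partition whose parts are those of $\la$ together
with those of $\mu$. Likewise $(m,\rho)$ and $(m,m',\rho)$ denote the partition
$\rho$ with the indicated parts adjoined. Parts are reordered when necessary,
and zero parts are discarded.

\subsection{Hall-Littlewood polynomials}
Put
\[
U_\la(t)=t^{n(\la)}P_\la(x_1,x_2,\ldots;t),\qquad
\Omega(z)=\sum_{r\ge0}h_rz^r=\prod_i\frac1{1-zx_i}.
\]
We use four classical facts, none of which involves pairings.
\begin{enumerate}
\item[(M1)] The $P_\la$ form a $\Z[t]$-basis of the symmetric functions over
$\Z[t]$, and $P_\la$ is homogeneous of degree $|\la|$
\cite[Chapter III, (2.7)]{Mac}.
\item[(M2)] If $\oo$ has residue field $k$, then
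$\psi:u_\la\mapsto U_\la(1/\#k)$ is a ring isomorphism
$H(\oo)\otimes\Q\to\La_\Q$ \cite[Chapter III, (3.4)]{Mac}.
\item[(M3)] $\Omega(z)=\sum_\la z^{|\la|}U_\la(t)$
\cite[Chapter III, \S4, Example 1]{Mac}.
\item[(M4)] $\#\Aut(\Gamma_\la)=a_\la(1/p)$, where
$a_\la(t)=t^{-|\la|-2n(\la)}\prod_{i\ge1}\prod_{j=1}^{m_i(\la)}(1-t^j)$ and
$m_i(\la)$ is the multiplicity of $i$ in $\la$
\cite[Chapter II, (1.6)]{Mac}.
\end{enumerate}

\begin{defi}
Define $B_{\la,\nu}(z;t)\in\Z[z,t^{\pm1}]$, using (M1), by
\begin{equation}\label{eq:B}
\Omega(z)\,U_\nu(t)\,\Omega(1)=\sum_{\la\in\Y}B_{\la,\nu}(z;t)\,U_\la(t).
\end{equation}
\end{defi}

Comparing degrees shows that $B_{\la,\nu}=\delta_{\la,\nu}$ when
$|\la|\le|\nu|$. By (M3) and (M2) for the ring $\Z_p$, the left side of
\eqref{eq:B} at $t=1/p$ is the image of
$\sum_{\alpha,\beta}z^{|\alpha|}u_\alpha u_\nu u_\beta$ under $\psi$. Hence
\begin{equation}\label{eq:Bcount}
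B_{\la,\nu}(z;1/p)=
\sum_{\substack{A\subset\tilde A\subset\Gamma_\la\\ \tilde A/A\cong\Gamma_\nu}}
z^{l(A)}.
\end{equation}
In particular, $Z_\la=B_{\la,\emptyset}$ satisfies \eqref{eq:Z}. An identity in
$\Z[z,t^{\pm1}]$ holds as soon as it holds at $t=1/p$ for all primes $p$. We
may therefore prove identities among these polynomials by counting subgroups,
and afterwards set $t=\tau$.

\subsection{Paired modules}
Let $N$ be a submodule of a paired module $M$. The map
$x\mapsto\langle x,\cdot\rangle$ identifies $M/N^\perp$ with $\Hom(N,F/\oo)$,
semilinearly in the Hermitian case. So $M/N^\perp$ has the same type as $N$,
and
\[ \#N\cdot\#N^\perp=\#M,\qquad N^{\perp\perp}=N. \]
If the pairing is perfect on $N$, then $M=N\oplus N^\perp$. If $N$ is
isotropic, then $N^\perp/N$ is a paired module, and $N'\mapsto N'/N$ is a
bijection
\begin{equation}\label{eq:reduction}
\{\text{isotropic }N'\subset M\text{ containing }N\}\longrightarrow
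\{\text{isotropic submodules of }N^\perp/N\}.
\end{equation}
It satisfies $(N'/N)^\perp=N'^\perp/N$, so it matches Lagrangians with
Lagrangians.

In the Hermitian case, the trace $\oo\to\oo_0$ and the norm
$\oo^\times\to\oo_0^\times$ are surjective because $F/F_0$ is unramified. Fix
$c\in\oo$ with $c+c^*=1$. Then
$\langle x,x\rangle=c\langle x,x\rangle+(c\langle x,x\rangle)^*$ lies in
$F_0/\oo_0$ for every $x$.

The next lemma is standard, and is presupposed by the statement of
Theorem~\ref{thm:main}. We prove it to show that the characteristic plays no
role.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Every paired module is isometric to a unique $M_\la$. In particular, it
is determined up to isometry by its underlying $\oo$-module.
\item $G^{\bullet,\la}_{\mu,\nu}$ is the number of isotropic $N\subset M_\la$
of type $\mu$ with $N^\perp/N\cong M_\nu$, and \eqref{eq:action} defines an
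$H(\oo)$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M\ne0$, and let $m$ be least with $\pi^mM=0$. By perfectness there are
$e,f\in M$ with $\langle e,f\rangle=\pi^{-m}$. In the alternating case they
span a copy of $E_m$. In the Hermitian case,
\[
\langle e+cf,e+cf\rangle-\langle e,e\rangle-\langle cf,cf\rangle=\pi^{-m},
\]
so one of these three vectors $x$ has $\langle x,x\rangle=u\pi^{-m}$ with
$u\in\oo_0^\times$. Since $u$ is a norm, $x$ spans a copy of $C_m$. In either
case, split off this copy and use induction. The partition $\la$ can be read
off from the underlying module of $M_\la$.

(2) For the first claim, put $N=M'^\perp$. By \eqref{eq:reduction}, the
coefficients of $u_\la^\bullet$ in $u_\alpha(u_\beta u_\nu^\bullet)$ and in
$(u_\alpha u_\beta)u_\nu^\bullet$ then count the same chains: isotropic
$N\subset N'\subset M_\la$ with $N$ of type $\alpha$, $N'/N$ of type $\beta$,
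and $N'^\perp/N'\cong M_\nu$. Finally, $u_\emptyset$ acts as the identity.
\end{proof}

\section{The Number of Lagrangians}\label{sec:lag}

We obtain recurrences for both sides of Proposition~\ref{prop:lag} by asking
whether a submodule contains a given simple submodule. Throughout this section,
$\rho\in\Y$ and $m\ge\max(\rho_1,1)$.

\begin{lemma}[Stehling \cite{Ste}]\label{lem:stehling}
Omitting the argument $t$ from the notation, we have
\begin{align}
Z_{(m,\rho)}(z)&=z\,Z_{(m-1,\rho)}(z)+Z_\rho(z/t),\label{eq:S1}\\
Z_{(m,\rho)}(z)&=Z_{(m-1,\rho)}(z)+z^{m+|\rho|}Z_\rho(1/(tz)).\label{eq:S2}
\end{align}
\end{lemma}

\begin{proof}
Take $t=1/p$ and consider subgroups of $\Z/p^m\Z\oplus\Gamma_\rho$. Those
containing $(p^{m-1},0)$ contribute $zZ_{(m-1,\rho)}(z)$. The others meet
$\Z/p^m\Z$ trivially, so they are the graphs of homomorphisms $A\to\Z/p^m\Z$
with $A\subset\Gamma_\rho$. As $p^mA=0$, there are $p^{l(A)}$ such
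homomorphisms for each $A$. This proves \eqref{eq:S1}.

Duality of finite abelian groups gives $Z_\la(z)=z^{|\la|}Z_\la(1/z)$. So
replacing $z$ by $1/z$ in \eqref{eq:S1} and multiplying by $z^{m+|\rho|}$
gives \eqref{eq:S2}.
\end{proof}

\begin{lemma}\label{lem:lagrec}
In both cases,
\begin{equation}\label{eq:L1}
\Lag(E_m\oplus M_\rho)=\Lag(E_{m-1}\oplus M_\rho)+q^{m+|\rho|}\Lag(M_\rho).
\end{equation}
In the Hermitian case we also have
\begin{equation}\label{eq:L2}
\Lag(C_{m+1}\oplus M_\rho)=\Lag(C_{m-1}\oplus M_\rho).
\end{equation}
\end{lemma}

\begin{proof}
Let $N=\oo\pi^{m-1}e\subset E_m\oplus M_\rho$. Then
$N^\perp=\oo e\oplus\oo\pi f\oplus M_\rho$ and
$N^\perp/N\cong E_{m-1}\oplus M_\rho$. By \eqref{eq:reduction}, the first term
on the right of \eqref{eq:L1} counts the Lagrangians containing $N$. To count
the others, consider
\[
X=\{w=ae+f+y:\ a\in\oo/\pi^m,\ y\in M_\rho,\ \langle w,w\rangle=0\}.
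\]
We make three observations.
\begin{enumerate}
\item \emph{The set $X$ has $q^{m+2|\rho|}$ elements.} Indeed, each $y$ admits
$q^m$ values of $a$. In the alternating case there is no condition on $a$. In
the Hermitian case the condition is $(a+a^*)\pi^{-m}=-\langle y,y\rangle$. The
right side lies in $\pi^{-m}\oo_0/\oo_0$, and the trace
$\oo/\pi^m\to\oo_0/\pi^m$ is surjective with fibers of size $q^m$.

\item \emph{Each $w\in X$ lies in $\Lag(M_\rho)$ Lagrangians.} The vectors
$e,w$ span a copy of $E_m$. Its orthogonal complement has the same underlying
module as $M_\rho$, so is isometric to $M_\rho$ by Lemma~\ref{lem:basic}. Hence
$(\oo w)^\perp/\oo w\cong M_\rho$, and \eqref{eq:reduction} applies.

\item \emph{A Lagrangian $L$ contains no element of $X$ if $N\subset L$, and
$q^{|\rho|}$ elements of $X$ otherwise.} If $N\subset L$, then $L$ lies in
$N^\perp$, which does not meet $X$. Otherwise $L\not\subset N^\perp$, so the
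$f$-coordinate maps $L$ onto $\oo/\pi^m$. The fiber over $1$ is $L\cap X$, and
$\#L=\#(\oo/\pi^m)\cdot q^{|\rho|}$.
\end{enumerate}
Counting pairs $(w,L)$ with $w\in L\cap X$ in two ways shows that
$q^{m+|\rho|}\Lag(M_\rho)$ Lagrangians do not contain $N$. This proves
\eqref{eq:L1}.

For \eqref{eq:L2}, let $N=\oo\pi^me\subset C_{m+1}\oplus M_\rho$. Then
$N\subset N^\perp=\oo\pi e\oplus M_\rho$ and
$N^\perp/N\cong C_{m-1}\oplus M_\rho$. If $ae+y$ pairs to zero with itself,
then $aa^*\pi^{-m-1}=-\langle y,y\rangle$ is killed by $\pi^m$, so $\pi$
divides $a$. Thus every Lagrangian lies in $N^\perp$ and so contains $N$. Now
apply \eqref{eq:reduction}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lag}, alternating case]
At $t=q^{-2}$ and $z=q$ we have $1/(tz)=z$, so \eqref{eq:S2} is the recurrence
\eqref{eq:L1}. Since $\Lag(\emptyset)=1=Z_\emptyset$, the claim follows by
induction on $|\la|$.
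\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lag}, Hermitian case]
Set $t=-q^{-1}$. At $z=-1$, equation \eqref{eq:S1} reads
\begin{equation}\label{eq:half}
Z_{(m,\rho)}(-1)+Z_{(m-1,\rho)}(-1)=Z_\rho(q).
\end{equation}
Its right side does not depend on $m$, so
\begin{equation}\label{eq:Z2}
Z_{(m+1,\rho)}(-1)=Z_{(m-1,\rho)}(-1).
\end{equation}
Next apply \eqref{eq:half} with $(m,\rho)$ and with $(m-1,\rho)$ in place of
$\rho$, and subtract. Using \eqref{eq:S2} at $z=q$, we get
\begin{equation}\label{eq:Z1}
Z_{(m,m,\rho)}(-1)-Z_{(m-1,m-1,\rho)}(-1)
=Z_{(m,\rho)}(q)-Z_{(m-1,\rho)}(q)=q^{m+|\rho|}Z_\rho(-1).
\end{equation}
By Lemma~\ref{lem:basic}, the Hermitian module $E_m$ has type $(m,m)$. Hence
\eqref{eq:Z1} and \eqref{eq:Z2} are the recurrences \eqref{eq:L1} and
\eqref{eq:L2}. Every partition other than $\emptyset$ and $(1)$ has the form
$(m,m,\rho)$ or $(m+1,\rho)$ with $m\ge\max(\rho_1,1)$. Both $\Lag(\la)$ and
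$Z_\la(-1)$ equal $1$ for $\la=\emptyset$ and $0$ for $\la=(1)$, so they agree
for all $\la$ by induction on $|\la|$.
\end{proof}

\section{The Hall Module Action}\label{sec:action}

\begin{defi}
Let $R_{\la,\nu}=\sum_\mu G^{\bullet,\la}_{\mu,\nu}$ be the number of isotropic
$N\subset M_\la$ with $N^\perp/N\cong M_\nu$. Let $\Aut(M_\nu)$ be the group of
isometries of $M_\nu$.
\end{defi}

Comparing lengths shows that $R_{\la,\nu}=\delta_{\la,\nu}$ when
$|\la|\le|\nu|$.

\begin{lemma}\label{lem:goursat}
For all $\la,\mu\in\Y$,
\begin{align}
Z_{\la\cup\mu}(z;t)&=\sum_\nu
 B_{\la,\nu}(z;t)\,B_{\mu,\nu}(z;t)\,z^{|\nu|}a_\nu(t),\label{eq:G1}\\
\Lag(\la\cup\mu)&=\sum_\nu R_{\la,\nu}\,R_{\mu,\nu}\,\#\Aut(M_\nu).
\label{eq:G2}
\end{align}
\end{lemma}

\begin{proof}
Goursat's lemma says that the submodules $L$ of a direct sum $M\oplus M'$
correspond bijectively to the data
\[
N\subset\tilde N\subset M,\qquad N'\subset\tilde N'\subset M',\qquad
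\theta:\tilde N/N\xrightarrow{\ \sim\ }\tilde N'/N'.
\]
Here $N,N'$ are the intersections of $L$ with the two summands,
$\tilde N,\tilde N'$ are its projections, and
$L=\{(x,x')\in\tilde N\oplus\tilde N':\theta(x+N)=x'+N'\}$. In particular,
\begin{equation}\label{eq:length}
l(L)=l(N)+l(N')+l(\tilde N/N).
\end{equation}
Take $M=\Gamma_\la$ and $M'=\Gamma_\mu$, and sort the data by the type $\nu$ of
$\tilde N/N$. By \eqref{eq:Bcount} and (M4), this gives \eqref{eq:G1} at
$t=1/p$, and hence for all $t$.

Now take $M=M_\la$ and $M'=M_\mu$, and give $M\oplus M'$ the pairing
$\langle(x,x'),(y,y')\rangle=\langle x,y\rangle-\langle x',y'\rangle$. It has
type $\la\cup\mu$ by Lemma~\ref{lem:basic}. If $L=L^\perp$, then
$N=M\cap L^\perp=\tilde N^\perp$, the last complement being taken in $M$. The
same holds for $N'$, so
\[ \tilde N=N^\perp,\qquad \tilde N'=N'^\perp . \]
For any $L$ satisfying these two equalities, \eqref{eq:length} gives
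$2l(L)=l(M)+l(M')$. Such an $L$ is therefore Lagrangian exactly when it is
isotropic, that is, when $\theta$ preserves the pairings. So Lagrangians
correspond to triples consisting of an isotropic $N$, an isotropic $N'$, and an
isometry $N^\perp/N\to N'^\perp/N'$. This is \eqref{eq:G2}.
\end{proof}

\begin{proposition}\label{prop:R}
For all $\la,\nu\in\Y$, we have $R_{\la,\nu}=B_{\la,\nu}(\eps;\tau)$.
\end{proposition}

\begin{proof}
Fix $n$, and index matrices by the partitions of size at most $n$, listed in
order of increasing size. Then $R=(R_{\la,\nu})$ and
$B=(B_{\la,\nu}(\eps;\tau))$ are lower unitriangular. Let $D$ and $D'$ be the
diagonal matrices with entries $\#\Aut(M_\nu)$ and $\eps^{|\nu|}a_\nu(\tau)$.
Proposition~\ref{prop:lag} and Lemma~\ref{lem:goursat} give
$RDR^T=BD'B^T$, or equivalently
\[ B^{-1}R=D'\,(R^{-1}B)^T D^{-1}. \]
The left side is lower unitriangular and the right side is upper triangular.
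Hence both are the identity matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both cases $\phi^\bullet(u_\nu^\bullet)=U_\nu(\tau)$, so $\phi^\bullet$ is a
linear isomorphism by (M1). The map $\phi$ is the isomorphism $\psi$ of (M2)
followed by a substitution of variables. By homogeneity of $P_\mu$, the new
variables are $(qx_1,x_1,qx_2,x_2,\ldots)$ in the alternating case. They are
$(x_1^2,x_2^2,\ldots)$ in the Hermitian case. These substitutions send the
power sum $p_r$ to $(1+q^r)p_r$ and to $p_{2r}$ respectively. Hence $\phi$ is a
ring isomorphism onto $\La_\Q$, resp.\ onto $\Q[p_2,p_4,\ldots]=\La_\Q^\sq$.

It remains to prove \eqref{eq:main}. Let $S_r=\sum_{|\mu|=r}u_\mu$. By (M3) we
have $\psi(S_r)=h_r$. So the $S_r$ generate the algebra $H(\oo)\otimes\Q$, and
in both cases $\sum_r\phi(S_r)=\Omega(\eps)\Omega(1)$. By
Proposition~\ref{prop:R} and \eqref{eq:B},
\[
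\sum_{r\ge0}\phi^\bullet(S_ru_\nu^\bullet)
=\sum_\la R_{\la,\nu}\,U_\la(\tau)
=\Omega(\eps)\,\Omega(1)\,U_\nu(\tau)
=\sum_{r\ge0}\phi(S_r)\,\phi^\bullet(u_\nu^\bullet).
\]
In each of the outer sums, the $r$th term is homogeneous of degree $|\nu|+r$
(resp.\ $|\nu|+2r$). For the left sum this follows from
$l(M_\la)=2l(N)+l(N^\perp/N)$. The two sums therefore agree term by term.

The elements $u\in H(\oo)\otimes\Q$ with
$\phi^\bullet(uv)=\phi(u)\phi^\bullet(v)$ for all
$v\in H^\bullet(\oo)\otimes\Q$ form a subalgebra, because the action is
associative and $\phi$ is multiplicative. This subalgebra contains every $S_r$,
so it is all of $H(\oo)\otimes\Q$.
\end{proof}

\begin{rmk}
We never needed to know $\#\Aut(M_\nu)$. Instead, $R=B$ forces $D=D'$, which
gives
\[ \#\Aut(M_\nu)=\eps^{|\nu|}a_\nu(\tau). \]
With (M4), this recovers the alternating and Hermitian automorphism counts of
\cite[Section 5]{SVP}, the first of which is due to Delaunay \cite{Del}.
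\end{rmk}

\end{document}
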